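\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\g{{\mathfrak g}}
\newcommand\z{{\mathfrak z}}
\newcommand\m{{\mathfrak m}}
\newcommand\tf{{\mathfrak t}}
\newcommand\lf{{\mathfrak l}}
\newcommand\af{{\mathfrak a}}
\newcommand\K{\mathbb K}
\newcommand\Oc{\mathcal O}
\newcommand\quo{/\!/}
\newcommand\im{\operatorname{im}}
\newcommand\ad{\operatorname{ad}}
\newcommand\ldef{\underline{\operatorname{def}}}
\newcommand\udef{\overline{\operatorname{def}}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fibers of the invariant moment map]{A short proof of Losev's theorem on the fibers of the invariant moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

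\begin{document}

\begin{abstract}
Let a reductive group $G$ act in a Hamiltonian way on an affine Poisson variety $X$. Losev proved that the fibers of $X\quo G\to\g\quo G$ have codimension at least the lower defect of $X$. We give a short proof in the same generality. It uses the Hamiltonian vector fields of covariants of minimal valuation and needs no structure theory of Hamiltonian varieties. The same vector fields give Losev's description of the Stein factorization of this morphism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main objects of study}
We work over an algebraically closed field $\K$ of characteristic zero. Let $G$ be a reductive group, possibly disconnected, acting by Poisson automorphisms on an affine Poisson variety $X$, and put $A=\K[X]$. We assume that the action is \emph{Hamiltonian}: there is given a $G$-equivariant linear map $\g\to A$, $\xi\mapsto H_\xi$, such that
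\begin{equation}\label{eq:ham}
\{H_\xi,f\}=\xi_*f\qquad(\xi\in\g,\ f\in A),
\end{equation}
where $\xi_*$ is the velocity vector field of $\xi$. We also assume that $X$ is \emph{$G$-irreducible}, meaning that $G$ permutes its irreducible components transitively. Thus $X\quo G$ is irreducible.

Fix a nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\g$ that is nondegenerate on the Lie algebra of every subtorus, for instance the trace form of a faithful representation. The \emph{moment map} $\mu:X\to\g$ is defined by $(\mu,\xi)=H_\xi$. It induces morphisms $\psi:X\to\g\quo G$ and $\mu\quo G:X\quo G\to\g\quo G$.

Knop proved that $\psi$ is equidimensional for cotangent bundles \cite{K1} and for symplectic representations \cite{K3}. Losev \cite{L1} bounded the fibers of $\mu\quo G$ for arbitrary $X$. In \cite{L2} he went on to prove, using symplectic slices, that $\psi$ itself is equidimensional when $X$ is smooth and symplectic. We know of no proof of the general bound other than the one in \cite{L1}.

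\subsection{Statement of the results}
Write $m_G(\cdot)$ for the largest dimension of a $G$-orbit. The \emph{lower} and \emph{upper defects} of $X$ are
$$\ldef_G(X)=m_G(X)-m_G(\overline{\im\mu}),\qquad \udef_G(X)=\dim\overline{\im\psi}.$$
Throughout the paper $r=\ldef_G(X)$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2.3]{L1}}]\label{thm:main}
Let $X$ be a $G$-irreducible affine Hamiltonian $G$-variety. Every irreducible component of every fiber of $\mu\quo G$ has codimension at least $\ldef_G(X)$ in $X\quo G$.
\end{theorem}

If the two defects agree, $X$ is called \emph{equidefectinal}; generically symplectic varieties are examples. For such $X$ the theorem says that all nonempty fibers of $\mu\quo G$ have pure dimension $\dim X\quo G-r$.

For the second statement let $X$ be normal and irreducible. Let $C$ be the spectrum of the integral closure of $\psi^*\K[\g]^G$ in $\K(X)^G$, and $\widetilde\psi:X\to C$ the natural morphism. Let $L$ be the centralizer in $G^\circ$ of the semisimple part $\mu(x)_s$ for a general point $x\in X$. Put $\lf^{pr}=\{\xi\in\lf\mid\z_\g(\xi_s)\subset\lf\}$, and choose an irreducible component $Y$ of $\mu^{-1}(\lf^{pr})$. Let $N$ be the stabilizer of $Y$ in $N_G(L)$, and $W=N/L$. Finally, let $h:Y\to\z(\lf)$ be the composition of $\mu$ with the projection along $[\lf,\lf]$, and $\af=\overline{h(Y)}$.

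\begin{theorem}[{\cite[Theorem 1.2.5]{L1}}]\label{thm:stein}
Let $X$ be affine, normal, irreducible and equidefectinal. Then $\af$ is an affine subspace of dimension $r$, and $\widetilde\psi\quo G:X\quo G\to C$ is open. There are a normal $W$-variety $Z$ with $Z/W=C$ and a finite $W$-equivariant morphism $\tau:Z\to\af$ such that:
\begin{enumerate}
\item $\tau/W$ is the unique morphism $\tau^2:C\to\af/W$ whose composition with $\widetilde\psi|_Y$ is induced by $h$;
\item $\tau$ is \'etale at every point lying over $\im\widetilde\psi$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:main} is contained in Section \ref{sec:main}. Section \ref{sec:stein} is needed only for Theorem \ref{thm:stein}. No result of \cite{L1} is used in either proof. We do not treat the separate theorem of \cite{L1} on general fibers of $X\to X\quo G$.

\subsection{Some key ideas}
Losev first classifies the normal affine Hamiltonian varieties for which $\mu(x)_s$ is always central, and proves both theorems for them. He then passes from $X$ to such a variety in three steps: he takes a cross-section, chooses a parabolic subgroup $P$ compatible with it, and performs a Hamiltonian reduction by the unipotent radical of $P$. The last two steps are needed because a cross-section misses some fibers of $\psi$.

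We reach those fibers by valuations. We restrict functions to a subvariety $S$ on which $\mu$ takes values in a translate of the Lie algebra of a torus. On $S$, a weight vector $f\in A$ gives a derivation that acts on invariants by $a\mapsto\{a,f\}/f$ and on the coordinates of $\mu$ by constants. The bracket with an invariant preserves each module of covariants. So if $f$ has minimal valuation in its module, then $\{a,f\}/f$ has no pole. The existence of $r$ independent derivations of this kind bounds the dimension of a fiber.

For example, let $\K^\times$ act on $\K^{2n}$ with $\{q_i,p_j\}=\delta_{ij}$ and $\mu=\sum p_iq_i$. The derivation attached to $p_k$ sends $\mu$ to $1$ and the invariant $p_iq_j$ to $\delta_{jk}p_i/p_k$. These values have no pole if $p_k$ has minimal valuation among $p_1,\dots,p_n$.

Several ingredients are borrowed. That invariant functions of $\mu$ generate a torus action on a finite cover goes back to Knop \cite{K2}. The subvariety $S$ is a crude form of the cross-sections of \cite{GS,K4,L1}, obtained from the decomposition classes of Borho and Kraft \cite{BK}. Restricting a relation between differentials to a divisor is familiar from the study of Whitney's condition (a) through integral dependence; compare \cite{GK}. In Section \ref{sec:stein}, the varieties $Q,Z$ and the appeal to purity come from \cite{L1}. What we believe to be new is Proposition \ref{prop:key} and its use in place of the classification and the parabolic reduction.

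\section{Dimensions of fibers}\label{sec:main}
In Subsection \ref{sub:triples} we choose $S$, in Subsection \ref{sub:der} we construct the derivations, and in Subsection \ref{sub:proof} we prove Theorem \ref{thm:main}. Besides basic algebraic geometry we use three classical facts; see \cite{CM,PV}.
\begin{itemize}
\item[(F1)] A reductive Lie algebra has finitely many conjugacy classes of Levi subalgebras and of nilpotent elements.
\item[(F2)] For a torus $T\subset G$ the morphism $\tf\to\g\quo G$ is finite.
\item[(F3)] Each $G$-isotypic component of $A$ is a finitely generated $A^G$-module.
\end{itemize}

\subsection{Sweeping triples}\label{sub:triples}

\begin{definition}
A \emph{sweeping triple} $(T,e,S)$ consists of a torus $T\subset G$, a nilpotent element $e\in\g$ commuting with $\tf$, and an irreducible locally closed subvariety $S\subset X$ such that $\mu(S)\subset e+\tf$ and $GS$ is dense in $X$.
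\end{definition}

Such triples exist. Indeed, any $\xi\in\g$ lies in $\xi_n+\z(\lf)$, where $\lf=\z_\g(\xi_s)$ and $\xi_n\in\lf$ is the nilpotent part. By (F1), $X$ is therefore a finite union of sets $GS$, each $S$ being a component of some $\mu^{-1}(e+\z(\lf))$ with $\lf$ a Levi subalgebra and $e\in\lf$ nilpotent. One of these sets is dense because $X$ is $G$-irreducible.

Fix a sweeping triple. Restriction to $S$ is injective on $A^G$, so we regard $A^G$ as a subalgebra of $\K(S)$. Put
$$h=\mu|_S-e:S\to\tf,\qquad h_\eta=(h,\eta)\quad(\eta\in\tf).$$
Since $h(x)$ is the semisimple part of $\mu(x)$, the map $\psi|_S$ is the composition of $h$ with $\tf\to\g\quo G$. By (F2),
\begin{equation}\label{eq:int}
\text{every $h_\eta$ is integral over $\psi^*\K[\g]^G\subset A^G$.}
\end{equation}

Every dense open $G$-stable subset of $X$ meets $S$. So a general point $x\in S$ is smooth in both $S$ and $X$ and satisfies $\dim Gx-\dim G\mu(x)=r$. Generic smoothness for the equivariant map $G\times S\to X$ gives, for general $x\in S$,
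\begin{equation}\label{eq:tangent}
T_xX=T_xS+\g_*x.
\end{equation}
We also note that, since $\mu$ is equivariant and $([\g,\mu(x)],\xi)=(\g,[\mu(x),\xi])$,
\begin{equation}\label{eq:orbit}
d_xH_\xi\ \text{ vanishes on $\g_*x$ whenever }[\xi,\mu(x)]=0.
\end{equation}

\begin{lemma}\label{lem:rank}
For general $x\in S$ we have $\dim\tf_*x=r$.
\end{lemma}
\begin{proof}
The centralizer $\g_{\mu(x)}$ contains $\tf$, so $\g_{\mu(x)}=\tf\oplus(\g_{\mu(x)}\cap\tf^\perp)$. Let $\xi$ lie in the second summand. Then $H_\xi$ is constant on $S$, and $d_xH_\xi=0$ by \eqref{eq:tangent} and \eqref{eq:orbit}. By \eqref{eq:ham}, $\xi_*x=0$. Hence $\tf_*x=(\g_{\mu(x)})_*x$. As $\g_x\subset\g_{\mu(x)}$, this space has dimension $\dim\g_{\mu(x)}-\dim\g_x=r$.
\end{proof}

\subsection{Covariants of minimal valuation}\label{sub:der}
We view the character lattice of $T$ inside $\tf^*$, and say that $f\in A$ has weight $\chi$ if $\eta_*f=\chi(\eta)f$ for all $\eta\in\tf$. All derivations are $\K$-linear.

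\begin{proposition}\label{prop:key}
There are linearly independent characters $\chi_1,\dots,\chi_r$ of $T$ with the following property. For every valuation ring $\Oc$ of $\K(S)$ containing $A^G$, there are derivations $D_1,\dots,D_r$ of $\K(S)$ such that
$$D_i(A^G)\subset\Oc,\qquad D_ih_\eta=\chi_i(\eta)\quad(\eta\in\tf).$$
\end{proposition}
\begin{proof}
\emph{Step 1.} Split each $G$-isotypic component of $A$ into $T$-weight spaces. Every resulting summand $M$ is a finitely generated $A^G$-module by (F3). For $a\in A^G$ the operator $\{a,\cdot\}$ commutes with $G$, so
\begin{equation}\label{eq:stable}
\{A^G,M\}\subset M.
\end{equation}
Suppose $\eta\in\tf$ is annihilated by the weights of all summands $M$ with $M|_S\ne0$. Then $\eta_*f$ vanishes on $S$ for every $f\in A$, that is, $\eta_*x=0$ for all $x\in S$. By Lemma \ref{lem:rank}, these weights therefore span a space of dimension at least $r$. Choose summands $M_1,\dots,M_r$ with $M_i|_S\neq0$ and with linearly independent weights $\chi_1,\dots,\chi_r$.

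\emph{Step 2.} Let $f\in M_i$ and $f|_S\ne0$. Consider the vector field $w=\{\cdot,f\}$ on $X$. By \eqref{eq:tangent}, along a dense affine open subset of $S$ we can write $w=w'+w''$, where $w',w''$ are regular, $w'$ is tangent to $S$, and $w''_x\in\g_*x$ for all $x$. The field $w''$ annihilates $A^G$. By \eqref{eq:orbit} it also annihilates $H_\eta$ for $\eta\in\tf$, and $H_\eta|_S$ differs from $h_\eta$ by a constant. Thus the derivation $D_f=w'/f|_S$ of $\K(S)$ satisfies
$$D_f\,a=\frac{\{a,f\}|_S}{f|_S}\quad(a\in A^G),\qquad
D_f\,h_\eta=\frac{\{H_\eta,f\}|_S}{f|_S}=\chi_i(\eta).$$

\emph{Step 3.} From a finite set of generators of the $A^G$-module $M_i$ choose one, $f_i$, whose restriction to $S$ has minimal valuation. Then $f_i|_S\ne0$ and $M_i|_S\subset\Oc\cdot f_i|_S$. By \eqref{eq:stable}, $D_i=D_{f_i}$ maps $A^G$ into $\Oc$.
\end{proof}

Choose $\eta_1,\dots,\eta_r\in\tf$ with $\chi_i(\eta_j)=\delta_{ij}$ and put $h_j=h_{\eta_j}$. Then $D_ih_j=\delta_{ij}$.

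\subsection{The proof of Theorem \ref{thm:main}}\label{sub:proof}
Let $F$ be an irreducible component of a fiber of $\mu\quo G$, and $d=\dim F$. Choose $y_1,\dots,y_d\in A^G$ whose restrictions to $F$ are algebraically independent. By \eqref{eq:int}, the functions $y_1,\dots,y_d,h_1,\dots,h_r\in\K(S)$ are all integral over $A^G$. We shall show that their differentials are linearly independent over $\K(S)$. The functions are then algebraically independent, so $d+r\leqslant\dim X\quo G$, as required.

Suppose first that $F\neq X\quo G$. Take a projective closure $\overline S$ of $S$ and the closure in $\overline S\times X\quo G$ of the graph of $S\to X\quo G$. Blow up the preimage of $F$ and normalize. We obtain a normal variety $S'$, birational to $S$, with a proper surjective morphism to $X\quo G$. The preimage of $F$ in $S'$ has pure codimension one and maps onto $F$, so one of its components $E$ dominates $F$. If $F=X\quo G$, put $E=S'=S$.

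In both cases $S'$ is smooth at the general point of $E$. The local ring $\Oc=\Oc_{S',E}$ is a valuation ring of $\K(S)$ containing $A^G$; let $\m$ be its maximal ideal. The functions $y_i|_E$ are algebraically independent. The elements of $\psi^*\K[\g]^G$ are constant on $E$, so \eqref{eq:int} shows that $h_j\in\Oc$ and that $h_j|_E$ is constant.

Assume there is a nontrivial relation
$$\sum_{i=1}^d a_i\,dy_i+\sum_{j=1}^r b_j\,dh_j=0,\qquad a_i,b_j\in\K(S).$$
After rescaling, all coefficients lie in $\Oc$ and not all lie in $\m$. This is now an identity between regular forms near a general point of $E$, so we may restrict it to $E$. There the $dh_j$ vanish and the $dy_i$ are linearly independent. Hence all $a_i$ lie in $\m$. Next, evaluate the relation on the derivation $D_j$ of Proposition \ref{prop:key}:
$$b_j=-\sum_{i=1}^d a_i\,D_jy_i\in\m.$$
So all coefficients lie in $\m$, a contradiction. \qed

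\section{The Stein factorization}\label{sec:stein}
Here $X$ is normal, irreducible and equidefectinal, and $C,L,Y,N,W,h,\af$ are as in the Introduction. In Subsection \ref{sub:cartan} we describe $Y$ and $\af$. In Subsection \ref{sub:Z} we construct $Z$, and in Subsection \ref{sub:etale} we prove that $\tau$ is \'etale. We need four more standard facts.
\begin{itemize}
\item[(F4)] A dominant morphism $U\to V$ of irreducible varieties is open if $V$ is normal and all nonempty fibers have dimension $\dim U-\dim V$ \cite[14.4.4]{EGA}.
\item[(F5)] For a finite dominant morphism from a normal irreducible variety to a smooth one, the non-\'etale locus is empty or has pure codimension one \cite[Expos\'e X, 3.1]{SGA}.
\item[(F6)] If a finite group $W$ acts faithfully on a normal irreducible affine variety $Q$, then the ramification index of $Q\to Q/W$ along a prime divisor $E$ is the order of the subgroup $W_E$ fixing $E$ pointwise \cite[Chapter I, \S7]{Se}.
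\item[(F7)] The centralizer in $G^\circ$ of a semisimple element of $\g$ is connected \cite{St}.
\end{itemize}

\subsection{The cross-section and the space $\af$}\label{sub:cartan}
The first lemma is the usual cross-section argument.

\begin{lemma}\label{lem:cross}
For $y\in Y$ we have $\z_\g(\mu(y)_s)=\lf$ and $h(y)=\mu(y)_s$. The morphism $G*_NY\to X$ is an open embedding. In particular, $\K(X)^G=\K(Y)^N$.
\end{lemma}
\begin{proof}
The number $\dim\z_\g(\mu(x)_s)$ is the multiplicity of the eigenvalue $0$ of $\ad\mu(x)$. It is therefore smallest for general $x$, where it equals $\dim\lf$. This gives the first claim.

The set $\lf^{pr}$ consists of those $\xi\in\lf$ for which $\ad\xi$ is invertible on $\g/\lf$. Hence $G*_L\lf^{pr}\to\g$ is \'etale, and so is its base change $G*_L\mu^{-1}(\lf^{pr})\to X$. It follows that $\mu^{-1}(\lf^{pr})$ is normal, so its components are disjoint, and that $G*_NY\to X$ is \'etale. If $y$ and $gy$ both lie in $Y$, then $g$ normalizes $L$ by the first claim, and $gY=Y$ by disjointness. So this \'etale morphism is injective, hence an open embedding.
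\end{proof}

By the lemma and (F1), there are a nilpotent $e\in\lf$ and a component $S$ of $Y\cap\mu^{-1}(e+\z(\lf))$ with $LS$ dense in $Y$. Put $T=Z(L)^\circ$. Then $(T,e,S)$ is a sweeping triple, and $h|_S$ is the map $h$ of Section \ref{sec:main}. Restriction to $S$ gives inclusions
$$\K(X)^G\subset\K(Y)^L\subset\K(S),$$
and $h(S)$ is dense in $\af$.

\begin{lemma}\label{lem:affine}
The variety $\af$ is an affine subspace of $\tf$ with coordinates $h_1,\dots,h_r$. The linear part of each element of $W$ acting on $\af$ has determinant $\pm1$.
\end{lemma}
\begin{proof}
Identify $\tf^*$ with $\tf$, and let $\Lambda$ be the span of $\chi_1,\dots,\chi_r$. Apply Proposition \ref{prop:key} with $\Oc=\K(S)$. If $P\in\K[\tf]$ vanishes on $\af$, then
$$0=D_i(P\circ h)=(\partial_{\chi_i}P)\circ h,$$
so $\partial_{\chi_i}P$ vanishes on $\af$ as well. By Taylor's formula, $\af+\Lambda=\af$. By (F2), $\dim\af=\udef_G(X)=r$. Thus $\af$ is a coset of $\Lambda$, and the $h_j$ are coordinates on it. The group $W$ preserves $\af$ and the character lattice of $T$. So it preserves the lattice of characters lying in $\Lambda$, which spans $\Lambda$.
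\end{proof}

\subsection{The variety $Z$}\label{sub:Z}
Let $Q$ and $Z$ be the spectra of the integral closures in $\K(Y)^L$ of $A^G$ and of $\psi^*\K[\g]^G$, respectively. They are normal irreducible affine $W$-varieties. By Lemma \ref{lem:cross} and the normality of $X$, we have $Q/W=X\quo G$ and $Z/W=C$. By \eqref{eq:int}, $\K[Z]$ is also the integral closure of $h^*\K[\af]$ in $\K(Y)^L$. We get dominant $W$-equivariant morphisms
$$Q\longrightarrow Z\stackrel{\tau}{\longrightarrow}\af$$
with $\tau$ finite. Their quotients by $W$ are $\widetilde\psi\quo G$ and a morphism $\tau^2$ as in Theorem \ref{thm:stein}(1). The latter is unique because $\widetilde\psi|_Y$ is dominant.

Since $\dim C=r$, Theorem \ref{thm:main} and (F4) show that $\widetilde\psi\quo G$ is open. The image $Z^0$ of $Q$ in $Z$ is $W$-stable, so it is the full preimage of $\im\widetilde\psi$. In particular, $Z^0$ is open.

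\subsection{The proof of Theorem \ref{thm:stein}}\label{sub:etale}
It remains to show that $\tau$ is \'etale on $Z^0$. Replacing $G$ by $G^\circ$ does not change $Q\to Z\to\af$, so we may assume that $G$ is connected. Then $W$ acts faithfully on $\af$, and hence on $Q$, because by (F7) the centralizer of $h(y)$ in $G$ is $L$ for $y\in Y$.

By (F5) it is enough to treat the general point of a prime divisor $\Delta\subset Z$ meeting $Z^0$. Near that point $\Delta$ is given by one equation, so some prime divisor $E\subset Q$ dominates $\Delta$. Let $v$ be the order of vanishing along $E$. Let $u\in\K[\af]$ be an irreducible equation of the hypersurface $\tau(\Delta)$, and let $z\in A^G$ vanish to order one along the image of $E$ in $X\quo G$. Put
$$n=v(u),\qquad k=v(z).$$
We claim that $n=1$. Then $u$ vanishes to order one along $\Delta$, and $\tau$ is \'etale at the general point of $\Delta$, as needed.

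\emph{Step 1: $n\leqslant k$.} Extend $v$ to a valuation of $\K(S)$, and apply Proposition \ref{prop:key} to its ring $\Oc$. Some derivative $\partial u/\partial h_j$ is not divisible by $u$. For this $j$, the derivation $D=D_j$ satisfies $v(Du)=0$.

Choose a uniformizer $y_0$ of $\Oc_{Q,E}$, and $y_1,\dots,y_d\in A^G$ restricting to a transcendence basis of $\K(E)$. This is possible since $Q\to X\quo G$ is finite. The functions $y_0,\dots,y_d$ are \'etale coordinates at the general point of $E$, so the partial derivatives $\partial_i=\partial/\partial y_i$ preserve $\Oc_{Q,E}$. If $\varphi=y_0^m\varphi_0$, with $m>0$ and $\varphi_0$ a unit of $\Oc_{Q,E}$, then
$$\frac{D\varphi}{\varphi}=\Bigl(m+y_0\frac{\partial_0\varphi_0}{\varphi_0}\Bigr)\frac{Dy_0}{y_0}+\sum_{i=1}^d\frac{\partial_i\varphi_0}{\varphi_0}\,Dy_i.$$
The factor in parentheses is a unit, and the last sum lies in $\Oc$. Taking $\varphi=u$ gives $v(Dy_0/y_0)=-n$. Taking $\varphi=z$ then gives $v(Dz)=k-n$. Since $Dz\in\Oc$, we get $n\leqslant k$.

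\emph{Step 2: $n=1$.} By (F6), $k$ is the order of $W_E$. If $W_E$ is trivial, Step 1 finishes the proof. Otherwise let $1\neq w\in W_E$. This affine transformation of $\af$ fixes $\tau(\Delta)$ pointwise, so $\tau(\Delta)$ is a hyperplane and $u$ has degree one. As $w$ has finite order and determinant $\pm1$ (Lemma \ref{lem:affine}), it has determinant $-1$, and $w^*u=-u$. Thus $\det$ is injective on $W_E$, so $k=2$ and $n\leqslant2$.

If $n=2$, then $u/z$ is a unit of $\Oc_{Q,E}$ and $w^*(u/z)=-u/z$. This is impossible because $w$ acts trivially on $E$. Hence $n=1$. \qed

\begin{remark}
If $X$ is also conical in the sense of \cite{L1}, one concludes as in \cite[Subsection 5.9]{L1}. The group $\K^\times$ contracts $C$ to a point of the open stable subset $\im\widetilde\psi$, so this subset is all of $C$. Then $\tau$ is a connected finite \'etale cover of an affine space, hence an isomorphism, and $C\cong\af/W$.
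\end{remark}

\section*{Index of notation}
Lie algebras are denoted by the German letters corresponding to their groups.

\medskip
\noindent\begin{tabular}{ll}
$G^\circ$ & the identity component of $G$\\
$G*_HY$ & the bundle over $G/H$ with fiber $Y$\\
$\g_x$, $\g_*x$ & the stabilizer of $x$ in $\g$, the tangent space to $Gx$ at $x$\\
$\Oc_{V,E}$ & the local ring of $V$ along an irreducible subvariety $E$\\
$X\quo G$ & the spectrum of $\K[X]^G$\\
$\z(\lf)$, $\z_\g(\xi)$ & the center of $\lf$, the centralizer of $\xi$ in $\g$\\
$\xi_s$, $\xi_n$ & the semisimple and nilpotent parts of $\xi$
\end{tabular}

\end{document}
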